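\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\Jet}{\overline J^{\,2,+}}

\begin{document}

\title[Lipschitz regularity via a product estimate]{Lipschitz regularity for two-phase $p$-Laplacian free boundary problems via a two-point product estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ferrari and Lederman that viscosity solutions to two-phase free boundary problems for the inhomogeneous $p$-Laplacian, $1<p<\infty$, are locally Lipschitz.

The proof applies the maximum principle to the product $u^+(x)u^-(y)$. The only result it quotes is the Crandall--Ishii lemma.

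The function that gives the free boundary condition is only required to have linear growth.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{section1}

In this article we give an elementary proof of the optimal regularity of viscosity solutions to the two-phase problem
\begin{equation}\label{fb}
\begin{cases}
\Delta_p u=f & \text{in }\Omega^+(u)\cup\Omega^-(u),\\
u_\nu^+=G(u_\nu^-,x) & \text{on }F(u):=\partial\Omega^+(u)\cap\Omega .
\end{cases}
\end{equation}
Here $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, $\Omega\subset\R^n$ is a bounded domain,
$$\Omega^+(u):=\{u>0\},\qquad \Omega^-(u):=\{u\le 0\}^\circ$$
are the two phases, and $u_\nu^\pm$ are the slopes of $u$ on the two sides of the free boundary $F(u)$.

Ferrari and Lederman \cite[Theorem 1.1]{FL} proved that solutions are locally Lipschitz when $G(t,x)$ is positive, of class $C^2$ in $t>0$, and satisfies the following conditions, with limits uniform in $x$:
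\begin{itemize}
\item[(P1)] $G$ is strictly increasing in $t$, and $G\to\infty$ as $t\to\infty$;
\item[(P2)] $\partial_tG\to1$ and $\partial_t^2G=O(1/t)$ as $t\to\infty$;
\item[(P3)] $G$ is H\"older continuous in $x$, uniformly in $t$.
\end{itemize}
If $f\not\equiv0$ and $p\ne2$, they also require:
\begin{itemize}
\item[(P4)] for large $t$, $G$ does not depend on $x$ and $G(t)/t$ is strictly decreasing.
\end{itemize}

We use just one consequence of (P2) and (P3), verified in Subsection \ref{assump}: there are $0<\sigma\le1$ and $M>0$ such that
\begin{equation}\label{growth}
\sigma t\le G(t,x)\le\sigma^{-1}t\qquad\text{for }t>M,\ x\in\Omega .
\end{equation}
Our main result reads as follows; the notion of solution is that of \cite{FL} and is recalled in Section \ref{section2}.

\begin{thm}[Optimal regularity]\label{main}
Suppose that $u$ solves \eqref{fb} in $B_1$ in the viscosity sense, that $f$ is bounded and that \eqref{growth} holds. Then $u$ is Lipschitz in $B_{1/2}$ and
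$$\|\nabla u\|_{L^\infty(B_{1/2})}\le C(n,p,\sigma)\Big(\|u\|_{L^\infty(B_{3/4})}+\|f\|_{L^\infty(B_1)}^{1/(p-1)}+M\Big).$$
In particular, under {\rm (P1)--(P3)},
$$\|\nabla u\|_{L^\infty(B_{1/2})}\le C\big(\|u\|_{L^\infty(B_{3/4})}+1\big),\qquad C=C(n,p,\|f\|_{L^\infty(B_1)},G).$$
\end{thm}

This contains \cite[Theorem 1.1]{FL} and shows that (P4) is not needed. Under \eqref{growth} alone, \cite[Theorem 1.2]{FL} gives H\"older continuity.

The idea is to compare two quantities. Up to a weight and a regularization, they are
$$S=\sup\frac{u(x)-u(y)}{|x-y|},\qquad T=\sup\frac{\sqrt{u^+(x)u^-(y)}}{|x-y|}.$$
For a normalized solution we prove
\begin{equation}\label{scheme}
T\le C(1+\sqrt S\,)\qquad\text{and}\qquad S\le C(1+T),
\end{equation}
and together these bound $S$. The second inequality comes from a radial barrier: by the free boundary condition, one phase cannot be steep unless the other one is. The first uses only the equation, because {\it the product vanishes on the free boundary}, so that a positive maximum lies inside the phases.

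The first inequality rests on an exact cancellation, which we describe formally for $f\equiv0$. Suppose that
$$\log u^+(x)+\log u^-(y)-2\log\omega(|x-y|)$$
has an interior maximum, where $\omega'>0$. By the equation, the normalized $p$-Laplacians of the first two terms add up to $-8(p-1)(\omega'/\omega)^2$. Moving $x$ and $y$ as mirror images of each other shows that this sum is at most $8(p-1)(\log\omega)''$. What remains is $\omega''\ge0$, which fails if $\omega''$ is chosen negative.

For the Laplacian, Lipschitz continuity is classically deduced from a bound on a product of the energies of the two phases. That bound comes from the monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF}, or from its inhomogeneous version \cite{CJK}. The scheme \eqref{scheme} is modelled on theirs, with a pointwise product in place of the formula.

For nonlinear operators, earlier proofs go through the regularity of flat free boundaries. See \cite{DK, BF} for minimizers of $p$-Bernoulli functionals, and De Silva and Savin \cite{DS} for viscosity solutions of fully nonlinear problems and of some quasilinear ones with $f\equiv0$. The proof in \cite{FL} follows \cite{DS}. It combines a H\"older estimate, a compactness argument, interior $C^{1,\alpha}$ estimates, three variants of the flatness theorem of \cite{FLflat}, and an iteration over scales. None of these is used here, and neither is Harnack's inequality.

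Several of our ingredients are borrowed. Doubling the variables with a concave modulus is the method of Ishii and Lions \cite{IL}. The mirror motion is the analytic form of coupling by reflection \cite{LR}, and it was applied to logarithms of positive solutions by Andrews and Clutterbuck \cite{AC}. Ara\'ujo, Teixeira and Urbano \cite{ATU} used the Ishii--Lions method in place of a monotonicity formula in a two-phase problem for the infinity Laplacian, and Lemma \ref{difference} is the analogue of a step in their proof. Their free boundary condition bounds each slope separately, whereas \eqref{growth} only compares the two slopes. The barrier in Lemma \ref{barrier} is the one used for the H\"older estimate in \cite{DS} and \cite{FL}. To our knowledge, the product estimate (Lemma \ref{product}) and its use in \eqref{scheme} are new.

The plan of the paper is the following. Section \ref{section2} recalls the definitions and the Crandall--Ishii lemma. Section \ref{section3} contains the computation at a maximum point. In Section \ref{section4} we apply it to differences and to products. In Section \ref{section5} we use the free boundary condition and prove Theorem \ref{main}.

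\subsection{Assumptions}\label{assump}
We always take $1<p<\infty$. The function $f$ is bounded, and continuous in each phase. The function $G:[0,\infty)\times\Omega\to(0,\infty)$ satisfies \eqref{growth}.

Let us check that (P2) and (P3) imply \eqref{growth}. By (P2) there is $t_0>0$ such that $1/2\le\partial_tG\le2$ for $t\ge t_0$ and all $x$. By (P3), $G_0:=\sup_\Omega G(t_0,\cdot)$ is finite. Hence $(t-t_0)/2\le G(t,x)\le G_0+2t$ for $t\ge t_0$, and \eqref{growth} holds with $\sigma=1/4$ and $M=\max\{2t_0,G_0\}$.

\section{Basic definitions, notation and preliminaries}\label{section2}

\noindent{\bf Notation.} We write $t^\pm=\max\{\pm t,0\}$. For $\xi\in\R^n\setminus\{0\}$ and a symmetric matrix $X$ we set
$$\cL(\xi,X):=\operatorname{tr}X+(p-2)\frac{X\xi\cdot\xi}{|\xi|^2}.$$
Thus $\Delta_p\varphi=|\nabla\varphi|^{p-2}\cL(\nabla\varphi,D^2\varphi)$ if $\varphi\in C^2$ and $\nabla\varphi\neq0$. A function $\varphi$ {\it touches $v$ from above (below)} at $x$ if $\varphi(x)=v(x)$ and $\varphi\ge v$ ($\varphi\le v$) near $x$.

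\begin{defn}\label{defsol}
A function $u\in C(\Omega)$ is a viscosity solution to \eqref{fb} if the following hold.
\begin{itemize}
\item[(i)] If $\varphi\in C^2$ touches $u$ from above (below) at $x\in\Omega^+(u)\cup\Omega^-(u)$ and $\nabla\varphi(x)\ne0$, then $\Delta_p\varphi(x)\ge f(x)$ (respectively, $\le f(x)$).
\item[(ii)] Let $x\in F(u)$, $a,b>0$, and let $\Psi$ be $C^2$ near $x$, with $\Psi(x)=0$ and $|\nabla\Psi(x)|=1$. If $a\Psi^+-b\Psi^-$ touches $u$ from below (above) at $x$, then $a\le G(b,x)$ (respectively, $a\ge G(b,x)$).
\end{itemize}
\end{defn}

Note that $u=0$ on $F(u)$, and that $\Omega\setminus F(u)$ is the disjoint union of the open sets $\Omega^\pm(u)$.

For a continuous function $v$ and a constant $m\geq0$, we write $|\Delta_pv|\le m$ in an open set if every $C^2$ function $\varphi$ touching $v$ from above (below) at a point of the set, with nonzero gradient, satisfies $\Delta_p\varphi\ge-m$ (respectively, $\le m$) at that point. This property is shared by $v$ and $-v$.

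For a continuous function $w$, we write $(\xi,X)\in\Jet w(x)$ if there are $x_j\to x$ and $\varphi_j\in C^2$ touching $w$ from above at $x_j$, with $(\nabla\varphi_j(x_j),D^2\varphi_j(x_j))\to(\xi,X)$. We quote the following standard result.

\begin{thm}[Crandall--Ishii lemma, {\cite[Theorem 3.2]{CIL}}]\label{CI}
Let $w_1,w_2$ be continuous near $x,y\in\R^n$ respectively, and let $\phi$ be $C^2$ near $(x,y)$. Suppose that $w_1(x')+w_2(y')-\phi(x',y')$ has a local maximum at $(x,y)$. Then for each $\eps>0$ there are symmetric matrices $X,Y$ such that
$$(\nabla_x\phi,X)\in\Jet w_1(x),\quad(\nabla_y\phi,Y)\in\Jet w_2(y),\quad
\begin{pmatrix}X&0\\0&Y\end{pmatrix}\le D^2\phi+\eps I,$$
where the derivatives of $\phi$ are taken at $(x,y)$.
\end{thm}

We record the form that the equation takes on jets. Suppose that $|\Delta_pv|\le1$ near $x$. If $(\xi,X)\in\Jet v(x)$ and $\xi\ne0$, passing to the limit gives $\cL(\xi,X)\ge-|\xi|^{2-p}$. Since $p>1$,
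\begin{equation}\label{jet}
\cL(\xi,X)+|\xi|\ge0\qquad\text{if }(\xi,X)\in\Jet v(x),\ |\xi|\ge1.
\end{equation}
Suppose also that $a:=v(x)>0$. If $(\xi,X)\in\Jet(\log v)(x)$, exponentiating the test functions gives $(a\xi,a(X+\xi\otimes\xi))\in\Jet v(x)$. So \eqref{jet} yields
\begin{equation}\label{logjet}
\cL(\xi,X)+|\xi|\ge-(p-1)|\xi|^2\quad\text{if }(\xi,X)\in\Jet(\log v)(x),\ a|\xi|\ge1.
\end{equation}

\section{Doubling of variables}\label{section3}

In this section we define the substitute for $|x-y|$ in the quotients $S$ and $T$, and we study maximum points. Let
$$K:=1+\frac{12(n+p)}{p-1},\qquad\omega(t):=1-\exp(-Kt).$$
The function $\omega$ is increasing and concave, and for $t\ge0$
\begin{equation}\label{omega}
\omega'=K(1-\omega),\qquad\omega''=-K\omega',\qquad t\omega'(t)\le\omega(t)\le Kt.
\end{equation}
Fix $\tau>0$. For $x,y\in B_1$ we set
$$k(x):=\frac1{1-|x|^2},\qquad q(x,y):=k(x)|x-y|,\qquad\rho(x,y):=\tau+\omega(q(x,y)).$$
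The weight $k\geq 1$ keeps maximum points away from $\partial B_1$, and $\tau$ makes the suprema finite. {\it No constant below depends on $\tau$.}

\begin{lem}\label{attained}
Let $N\in C(\overline B_1\times\overline B_1)$ vanish on the diagonal and satisfy $N\le2$. If $\sup_{B_1\times B_1}N/\rho>24$, the supremum is attained at a pair $(x,y)$ where
\begin{equation}\label{small}
0<q\le\omega(q)\le\tfrac1{12},\qquad\omega'(q)\ge1.
\end{equation}
Moreover, with $r=|x-y|$, we have $\overline B_{3r}(x)\subset B_1$ and
\begin{equation}\label{near}
\rho(x',y')\le12\rho(x,y)\qquad\text{for }x',y'\in\overline B_{3r}(x).
\end{equation}
\end{lem}

\begin{proof}
At any pair with $N/\rho>24$ we have $N>24\tau$ and $\omega(q)\le1/12$. By \eqref{omega}, $\omega'\ge1$ on $[0,q]$, so \eqref{small} holds at that pair.

Let $(x,y)$ be a limit point of a maximizing sequence. Then $N(x,y)\ge24\tau$, so $x\ne y$. The bound $q\le1/12$ along the sequence gives
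$$0<r\le\frac{1-|x|^2}{12}\le\frac{1-|x|}6 .$$
Hence $\overline B_{3r}(x)\subset B_1$, and $(x,y)$ is a maximum point. For $x',y'\in\overline B_{3r}(x)$ we have $|x'-y'|\le6r$ and $1-|x'|^2\ge1-|x|^2-6r\ge(1-|x|^2)/2$. Thus $q(x',y')\le12q(x,y)$, and \eqref{near} follows from the concavity of $\omega$.
\end{proof}

The next lemma is the main computation of the paper.

\begin{lem}\label{mirror}
Let $x,y\in B_1$ satisfy $0<q(x,y)\le1/12$. Let $w_1,w_2$ be continuous near $x,y$ respectively, and let $h\in C^2(0,\infty)$ with $h'>0$. Suppose that
$$w_1(x')+w_2(y')-h(q(x',y'))$$
has a local maximum at $(x,y)$. Then there are $(\xi,X)\in\Jet w_1(x)$, $(\eta,Y)\in\Jet w_2(y)$ and a number $\mu$ such that
\begin{equation}\label{sizes}
|\xi|=\mu kh',\qquad|\eta|=kh',\qquad|\mu-1|\le2q,
\end{equation}
\begin{equation}\label{key}
\cL(\xi,X)+\cL(\eta,Y)+|\xi|+|\eta|\le(p-1)k^2\big[(K-1)h'+(1+\mu)^2h''\big].
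\end{equation}
Here $k=k(x)$, $q=q(x,y)$, and $h',h''$ are evaluated at $q$.
\end{lem}

\begin{proof}
Let $r=|x-y|$ and $e=(x-y)/r$. We have $\nabla k=2k^2x$ and $D^2k\le10k^3I$. Therefore
$$\nabla_xq=k(e+2qx)=k\mu\nu,\qquad\nabla_yq=-ke,$$
where $\mu:=|e+2qx|$ and $\nu$ is a unit vector. By the triangle inequality, $|\mu-1|\le2q$ and $|\nu-e|\le4q$. We apply Theorem \ref{CI} with $\phi=h\circ q$ and $\eps=k^2h'/2$. This gives jets with $\xi=\mu kh'\nu$ and $\eta=-kh'e$, which proves \eqref{sizes}.

Let $e_1,\dots,e_{n-1}$ be an orthonormal basis of $e^\perp$. Let $Q$ be the rotation in the plane of $e$ and $\nu$ that takes $e$ to $\nu$, with $Q=I$ if $\nu=e$. The vectors $Qe_i$ form an orthonormal basis of $\nu^\perp$, and $|Qe_i-e_i|\le|\nu-e|\le4q$. In $\R^{2n}$ consider
$$V_i:=(Qe_i,e_i)\quad(i<n),\qquad V_n:=(\nu,-e).$$
Then $\nabla q\cdot V_i=0$ for $i<n$, and $\nabla q\cdot V_n=k(1+\mu)$.

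Each $V_i$, $i\le n$, is a pair $(\alpha,\beta)$ of unit vectors with $|P(\alpha-\beta)|\le4q$, where $P$ is the orthogonal projection onto $e^\perp$. Consequently,
\begin{align*}
D^2q\,V_i\cdot V_i&=r\,D^2k\,\alpha\cdot\alpha+2(\nabla k\cdot\alpha)\,e\cdot(\alpha-\beta)+\frac kr|P(\alpha-\beta)|^2\\
&\le k^2(10q+8+16q)\le11k^2 .
\end{align*}
Testing the matrix inequality of Theorem \ref{CI} on $V_i$, we obtain
\begin{align*}
XQe_i\cdot Qe_i+Ye_i\cdot e_i&\le12k^2h'\qquad(i<n),\\
X\nu\cdot\nu+Ye\cdot e&\le12k^2h'+k^2(1+\mu)^2h''.
\end{align*}
We multiply the last inequality by $p-1$ and add the others:
$$\cL(\xi,X)+\cL(\eta,Y)\le12(n+p-2)k^2h'+(p-1)k^2(1+\mu)^2h''.$$
Since $|\xi|+|\eta|\le3k^2h'$, the definition of $K$ gives \eqref{key}.
\end{proof}

\section{Differences and products}\label{section4}

In this section $u\in C(\overline B_1)$ and $|u|\le1$; the free boundary condition plays no role. We define
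$$S:=\sup_{x,y\in B_1}\frac{u(x)-u(y)}{\rho(x,y)},\qquad T:=\sup_{x,y\in B_1}\frac{\sqrt{u^+(x)u^-(y)}}{\rho(x,y)}.$$
Both numbers lie in $[0,2/\tau]$, and both numerators are admissible in Lemma \ref{attained}.

\begin{lem}\label{difference}
Let $F$ be relatively closed in $B_1$, and let $|\Delta_pu|\le1$ in $B_1\setminus F$. If $S>24$, one of the two points of the maximizing pair given by Lemma \ref{attained} belongs to $F$. In particular, if $F=\emptyset$, then
\begin{equation}\label{interior}
u(y)\ge u(0)-24K|y|\qquad\text{for }y\in B_1 .
\end{equation}
\end{lem}

\begin{proof}
Suppose that $x,y\notin F$. We apply Lemma \ref{mirror} with $w_1=u$, $w_2=-u$ and $h=S\omega$. By \eqref{small}, $h'\ge24$, so $|\xi|,|\eta|\ge1$. By \eqref{jet}, the left side of \eqref{key} is nonnegative. The right side is negative because $h''=-Kh'$, a contradiction.

If $F=\emptyset$, it follows that $S\le24$ for every $\tau$. Thus $u(0)-u(y)\le24(\tau+K|y|)$, and we let $\tau\to0$.
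\end{proof}

The same argument, applied to logarithms, gives the first inequality in \eqref{scheme}.

\begin{lem}[Product estimate]\label{product}
If $|\Delta_pu|\le1$ in $B_1\cap\{u\ne0\}$, then
$$T\le\max\{24,\sqrt S\}.$$
\end{lem}

\begin{proof}
Suppose that $T>24$ and $T^2>S$. Let $(x,y)$ be the maximizing pair for $T$ given by Lemma \ref{attained}, and write $\rho=\rho(x,y)$. The numbers $a=u(x)$ and $b=-u(y)$ are positive, with $ab=T^2\rho^2$ and $a+b\le S\rho$. Hence
\begin{equation}\label{both}
\min\{a,b\}\ge\frac{ab}{a+b}\ge\frac{T^2}S\,\rho\ge\rho .
\end{equation}

Lemma \ref{mirror} applies with $w_1=\log u$, $w_2=\log(-u)$ and $h=2\log(\tau+\omega)$. By \eqref{omega} and \eqref{small},
$$h'=\frac{2\omega'}\rho\ge\frac2\rho,\qquad qh'\le2,\qquad h''=-Kh'-\frac{(h')^2}2 .$$
Since $\mu\ge1/2$, \eqref{sizes} and \eqref{both} give $a|\xi|\ge1$ and $b|\eta|\ge1$. So we may use \eqref{logjet} for $u$ at $x$ and for $-u$ at $y$. It shows that the left side of \eqref{key} is at least $-(p-1)k^2(1+\mu^2)(h')^2$. Dividing by $(p-1)k^2h'$, we get
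\begin{align*}
0&\le K-1-K(1+\mu)^2+\Big(1+\mu^2-\frac{(1+\mu)^2}2\Big)h'\\
&\le-1+\frac{(1-\mu)^2}2\,h'\le-1+2q^2h'\le-1+4q .
\end{align*}
This contradicts $q\le1/12$.
\end{proof}

\begin{rem}
If $\Delta_pu=0$ in $\{u\ne0\}$, then \eqref{logjet} holds for all $\xi\ne0$, and \eqref{both} is not needed. In that case the proof gives $T\le24$, and so
$$u^+(x)\,u^-(y)\le C(n,p)|x-y|^2\qquad\text{for }x,y\in B_{1/2}.$$
This is a pointwise counterpart, for every $p$, of the bound given by the monotonicity formula of \cite{ACF}.
\end{rem}

\section{Lipschitz continuity}\label{section5}

We now prove the second inequality in \eqref{scheme}. This is the only step that uses the free boundary condition.

\begin{lem}\label{barrier}
Let $u\in C(\overline B_1)$ solve \eqref{fb} in $B_1$ in the viscosity sense, with $|u|\le1$ and $|f|\le1$. If \eqref{growth} holds with $M=1$, then
$$S\le A(1+T),\qquad A=A(n,p,\sigma).$$
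\end{lem}

\begin{proof}
We suppose that $S>A(1+T)$, with $A\ge24$, and reach a contradiction for $A$ large. The constants $c_1,c_2,c_3>0$ below depend only on $n,p,\sigma$.

\smallskip
{\it Step 1: rescaling.} Let $(x,y)$ be the maximizing pair for $S$, and write $r=|x-y|$, $\rho=\rho(x,y)$. By Lemma \ref{difference}, one of its points lies on $F(u)$. Call that point $y_0$ and the other one $x_0$. Let $H:=|u(x_0)|$ and $d:=\operatorname{dist}(x_0,F(u))$. By \eqref{small},
$$0<d\le r\le1,\qquad H=S\rho\ge Sr\ge Ad .$$
Also $\overline B_{2d}(x_0)\subset\overline B_{3r}(x)\subset B_1$. For $x'\in\overline B_{2d}(x_0)$, \eqref{near} and the definitions of $S$ and $T$ give
$$|u(x')|=|u(x')-u(y_0)|\le12H,\qquad-u(x_0)u(x')\le(12T\rho)^2\le\frac{144H^2}{A^2}.$$
So the function $v(z):=u(x_0+dz)/u(x_0)$ satisfies
$$v(0)=1,\qquad-144A^{-2}\le v\le12\quad\text{in }\overline B_2 .$$
The ball $B_d(x_0)$ lies in a single phase, so $v\ge0$ in $\overline B_1$. Moreover,
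\begin{equation}\label{eqv}
|\Delta_pv|\le d^pH^{1-p}\le A^{1-p}\qquad\text{in }B_1\cup(B_2\cap\{v<0\}).
\end{equation}
Applying \eqref{interior} to $v/12$, we find that $v\ge1/2$ in $\overline B_\delta$, where $\delta:=1/(576K)$.

\smallskip
{\it Step 2: comparison.} In the annulus $D:=\{\delta\le|z|\le2\}$ we set
$$\psi(z):=\frac{\delta^\gamma}2\big(|z|^{-\gamma}-1\big),\qquad\gamma:=\frac n{p-1},\qquad w:=\psi^+-\frac\sigma2\psi^- .$$
A direct computation gives $\Delta_p\psi=p|\nabla\psi|^{p-1}/|z|$. Thus, in $D\setminus\partial B_1$, the function $w$ is smooth, $\nabla w\ne0$ and $\Delta_pw\ge c_1$. Also $w\le1/2$ on $\partial B_\delta$ and $w=-c_2$ on $\partial B_2$.

Take $A$ so large that $A^{1-p}<c_1$ and $144A^{-2}\le c_2$. We claim that $w\le v$ in $D$. This holds on $\partial B_\delta$, $\partial B_1$ and $\partial B_2$. If $w-v$ had a positive maximum at $z$, then either $\delta<|z|<1$, or $1<|z|<2$ and $v(z)<w(z)<0$. In both cases \eqref{eqv} would give $\Delta_pw(z)\le A^{1-p}<c_1$. This proves the claim.

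\smallskip
{\it Step 3: the free boundary condition.} Choose $x_1\in F(u)$ with $|x_1-x_0|=d$. Let $c_3$ be the value of $|\nabla\psi|$ on $\partial B_1$, and put
$$\Psi(x'):=\frac d{c_3}\,\psi\Big(\frac{x'-x_0}d\Big),\qquad s:=\frac{c_3H}d\ge c_3A .$$
Then $\Psi(x_1)=0$ and $|\nabla\Psi(x_1)|=1$. We also require $\sigma c_3A>2$, so that $s>\sigma s/2>1$.

If $u(x_0)>0$, Step 2 says that $s\Psi^+-\frac{\sigma s}2\Psi^-$ touches $u$ from below at $x_1$. By Definition \ref{defsol}(ii) and \eqref{growth},
$$s\le G(\sigma s/2,x_1)\le s/2 .$$
If $u(x_0)<0$, it says that $\frac{\sigma s}2(-\Psi)^+-s(-\Psi)^-$ touches $u$ from above at $x_1$, and so
$$\sigma s/2\ge G(s,x_1)\ge\sigma s .$$
Both conclusions are absurd.
\end{proof}

It remains to combine the two inequalities.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let
$$\Lambda:=\|u\|_{L^\infty(B_{3/4})}+\|f\|_{L^\infty(B_1)}^{1/(p-1)}+M,\qquad\kappa:=\frac{4\Lambda}3 .$$
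The function $\tilde u(x):=u(3x/4)/\Lambda$ is continuous in $\overline B_1$, and $|\tilde u|\le1$. It solves \eqref{fb} in $B_1$ with data
$$\tilde f(x)=(3/4)^p\Lambda^{1-p}f(3x/4),\qquad\tilde G(t,x)=\kappa^{-1}G(\kappa t,3x/4).$$
Here $|\tilde f|\le1$. Since $\kappa>M$, the function $\tilde G$ satisfies \eqref{growth} for $t>1$, with the same $\sigma$.

Let $S$ and $T$ be the quantities associated with $\tilde u$. Lemmas \ref{barrier} and \ref{product} give
$$S\le A(1+T)\le A(25+\sqrt S\,).$$
As $S$ is finite, $S\le C_0=C_0(n,p,\sigma)$ for every $\tau>0$. We let $\tau\to0$ and use that $\omega(t)\le Kt$ and that $k\le2$ in $B_{2/3}$. This yields
$$|\tilde u(x)-\tilde u(y)|\le2KC_0|x-y|\qquad\text{for }x,y\in B_{2/3}.$$
Scaling back, $u$ is Lipschitz in $B_{1/2}$ with constant at most $3KC_0\Lambda$. The last assertion of the theorem follows from Subsection \ref{assump}.
\end{proof}

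\begin{thebibliography}{99}

\bibitem{ACF} H. W. Alt, L. A. Caffarelli, A. Friedman, {\it Variational problems with two phases and their free boundaries}, Trans. Amer. Math. Soc. 282 (1984), 431--461.

\bibitem{AC} B. Andrews, J. Clutterbuck, {\it Proof of the fundamental gap conjecture}, J. Amer. Math. Soc. 24 (2011), 899--916.

\bibitem{ATU} D. J. Ara\'ujo, E. V. Teixeira, J. M. Urbano, {\it On a two-phase free boundary problem ruled by the infinity Laplacian}, Israel J. Math. 245 (2021); arXiv:1812.04782.

\bibitem{BF} M. Bayrami, M. Fotouhi, {\it Regularity in the two-phase Bernoulli problem for the $p$-Laplace operator}, Calc. Var. Partial Differential Equations 63 (2024), Art. 183.

\bibitem{CJK} L. A. Caffarelli, D. Jerison, C. E. Kenig, {\it Some new monotonicity theorems with applications to free boundary problems}, Ann. of Math. (2) 155 (2002), 369--404.

\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, {\it User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. (N.S.) 27 (1992), 1--67.

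\bibitem{DS} D. De Silva, O. Savin, {\it Lipschitz regularity of solutions to two-phase free boundary problems}, Int. Math. Res. Not. IMRN (2019); arXiv:1702.02958.

\bibitem{DK} S. Dipierro, A. L. Karakhanyan, {\it Stratification of free boundary points for a two-phase variational problem}, Adv. Math. 328 (2018), 40--81.

\bibitem{FLflat} F. Ferrari, C. Lederman, {\it Regularity of flat free boundaries for two-phase $p(x)$-Laplacian problems with right hand side}, Calc. Var. Partial Differential Equations 63 (2024).

\bibitem{FL} F. Ferrari, C. Lederman, {\it Lipschitz regularity of solutions to two-phase $p$-Laplacian free boundary problems with right hand side}, arXiv:2603.15024 (2026).

\bibitem{IL} H. Ishii, P.-L. Lions, {\it Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{LR} T. Lindvall, L. C. G. Rogers, {\it Coupling of multidimensional diffusions by reflection}, Ann. Probab. 14 (1986), 860--872.

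\end{thebibliography}

\end{document}
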